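# Rough path recursions and diffusion approximations under sharp regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly showed that a limit theorem for a noise sequence and its iterated sums lifts to a diffusion approximation for the recursions driven by that noise. His theorem and its later refinements need more than two derivatives of the vector fields. We show that, when the limiting noise is a nondegenerate Brownian motion, $1+\varepsilon$ derivatives suffice under the usual diffusive moment bounds, with no ellipticity of the vector fields. More precisely, for $C^\beta$ vector fields, $1<\beta\le2$, and noise satisfying $\gamma$-Hölder estimates in $L^q$, the diffusion approximation holds if $\gamma\min(q,1+\beta)>1$ and can fail otherwise. For an arbitrary continuous semi-martingale limit, a Lipschitz first derivative suffices and a Hölder one does not. The main new tool is an energy estimate for the two-point motion of the limiting equation. It also gives pathwise uniqueness and the Wong–Zakai theorem for degenerate Stratonovich equations with $C^{1+\varepsilon}$ coefficients.

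## 1. Introduction

This article concerns diffusion limits of stochastic recursions whose coefficients are only slightly better than differentiable. Let $V:\mathbb R^e\to\mathbb R^{e\times d}$ have columns $V_1,\dots,V_d$, let $W:\mathbb R^e\to\mathbb R^e$, and for a $d\times d$ matrix $M$ put
$$\mathbb V(y):M=\sum_{a,b}M^{ab}\,DV_b(y)V_a(y).$$
Given partitions $0=\tau^n_0<\dots<\tau^n_{J_n}=T$ with mesh $\Delta_n\to0$, we study
$$Y^n_{j+1}=Y^n_j+V(Y^n_j)\xi^n_j+\mathbb V(Y^n_j):\Xi^n_j+W(Y^n_j)(\tau^n_{j+1}-\tau^n_j)+r^n_j,\qquad Y^n_0=\eta .\tag{1.1}$$
Here $\xi^n_j\in\mathbb R^d$ and $\Xi^n_j\in\mathbb R^{d\times d}$ are the noise and $r^n_j$ is a small error. No martingale or mixing structure is assumed.

Suppose that the partial sums of the noise converge to a continuous semi-martingale $X$, and that the iterated sums converge to $\int X\otimes\circ dX+\nu t$. Kelly [12, Theorem 2.1] proved that $Y^n$ then converges in law to the solution of
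$$dY=V(Y)\circ dX+\big(\mathbb V(Y):\nu+W(Y)\big)dt,\qquad Y(0)=\eta .\tag{1.2}$$
He assumed discrete $\gamma$-Hölder estimates in $L^q$ with $\gamma>1/3+1/q$. He also assumed $V\in C^3$, or $V\in C^{2+}$ when $\gamma=1/2$ and all moments are available.

By working in $p$-variation, Friz and Zhang [9] lowered the moment requirement from $q>6$ to $q>2$. Chevyrev, Friz, Korepanov, Melbourne and Zhang [1, 2] developed this into a homogenization theory with optimal moments. These results all rest on Lyons' continuity theorem, and therefore need more than $1/\gamma\ge2$ derivatives of $V$. Yet (1.1) and (1.2) contain only one derivative. Our aim is to close this gap, and three examples show what is involved.

**Example 1.1** (Fast–slow systems). Let $\xi^n_j=n^{-1/2}v\circ F^j$ and $\Xi^n_j=0$, where $F$ is a chaotic map and $v$ is a centred observable. For intermittent maps, the required properties of the noise are known throughout the range where the standard central limit theorem holds [13]. The remaining restriction in [1, 2] is the smoothness of the slow equation.

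**Example 1.2** (Wong–Zakai approximations). Let $\xi^n_j$ be Brownian increments and let $\Xi^n_j=\frac12\xi^n_j\otimes\xi^n_j$. The expected limit is $dY=V(Y)\circ dB$. If $V\in C^{1+\varepsilon}$, the Itô drift of this equation is merely Hölder continuous, so even uniqueness of the limit is in question. The standard remedies are to assume ellipticity or a second derivative; see the discussion in Matsuda and Mayorcas [16, Section 1]. We will need neither.

**Example 1.3** (Vanishing noise). If $\xi^n_j=0$ and $\Xi^n_j=\nu/n$, then (1.1) is an Euler scheme for $\dot y=\mathbb V(y):\nu+W(y)$. When $DV$ is only Hölder continuous, this equation can have many solutions. Thus any result below two derivatives must use the randomness of the limit.

### 1.1. Diffusion approximations using the flow of the limit

Davie [4] showed that a rough differential equation driven by a $p$-rough path has solutions when $V$ has more than $p-1$ derivatives, but that uniqueness can fail with fewer than $p$. In our range there is consequently no continuous solution map. We proceed in two steps instead.

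1. Observed on a coarse grid, the recursion almost follows the second-order Taylor expansion of (1.2). This is deterministic and uses only the estimate behind Davie's existence theorem.
2. For almost every path of $X$, every sequence that almost follows this expansion is close to the solution of (1.2). The sequence need not be adapted.

The second step compares the sequence with a stochastic flow. This idea comes from the study of path-by-path uniqueness, by Davie [4, Section 4] and Shaposhnikov [18]. It needs a flow that is almost Lipschitz in space, which the classical theory does not supply for a degenerate equation with Hölder drift.

We obtain this regularity from the structure of the drift: $DV_bV_a$ is a derivative in a direction in which the noise acts. After an integration by parts, the dissipation in those directions absorbs it. This gives a bound on the flow that depends only on the $C^1$ norm of $V$ (Lemma 5.2).

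Section 2 states the results and Section 3 gives applications. Sections 4 and 5 carry out the two steps above, and Section 6 combines them. Section 7 contains the counterexamples.

## 2. The main results

For $\beta\in(1,2]$, let $C^\beta_b$ denote the bounded functions whose derivative is bounded and $(\beta-1)$-Hölder. In particular, $C^2_b$ requires only a Lipschitz first derivative. We write $C_b^{\beta-1}$ for the bounded $(\beta-1)$-Hölder functions and $\|\cdot\|_m$ for the norm of $L^m(\mathbf P)$.

For $0\le l\le k\le J_n$ define
$$X^n_{l,k}=\sum_{l\le j<k}\xi^n_j,\qquad \mathbb X^n_{l,k}=\sum_{l\le i<j<k}\xi^n_i\otimes\xi^n_j+\sum_{l\le j<k}\Xi^n_j .$$
These satisfy Chen's relation $\mathbb X^n_{l,k}=\mathbb X^n_{l,j}+\mathbb X^n_{j,k}+X^n_{l,j}\otimes X^n_{j,k}$. Their size and $p$-variation are
$$|\mathbf X^n|_{l,k}=\max\big(|X^n_{l,k}|,|\mathbb X^n_{l,k}|^{1/2}\big),\qquad v^n_p(l,k)=\max_{l=j_0<\dots<j_s=k}\ \sum_i|\mathbf X^n|^p_{j_i,j_{i+1}} .$$
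Let $k(t)$ be the largest $k$ with $\tau^n_k\le t$. We use the step functions $X^n(t)=X^n_{0,k(t)}$, $\mathbb X^n(t)=\mathbb X^n_{0,k(t)}$ and $Y^n(t)=Y^n_{k(t)}$.

**Assumption H.** We have $V\in C^\beta_b$ with $\beta\in(1,2]$, and $W$ is bounded and Lipschitz. The process $X$ is a continuous semi-martingale with $X(0)=0$, and
$$\mathbb X(t)=\int_0^tX\otimes\circ dX+\nu t,\qquad \nu\in\mathbb R^{d\times d}.$$
Moreover, one of the following holds.

- **(A)** $X$ is a Brownian motion with covariance $\Gamma$, and $\operatorname{range}\nu\subset\operatorname{range}\Gamma$. This is automatic if $\Gamma$ is invertible or $\nu=0$.
- **(B)** $X$ is a Brownian motion with covariance $\Gamma$, and $V\Gamma V^{\mathsf T}$ is uniformly positive definite.
- **(C)** $\beta=2$.

We always read (1.2) in its Itô form,
$$dY=V(Y)\,dX+\mathbb V(Y):d\big(\tfrac12[X]_t+\nu t\big)+W(Y)\,dt .$$

**Theorem 2.1.** *Under Assumption H, equation (1.2) has a pathwise unique strong solution $Y$. Suppose that $(X^n,\mathbb X^n)\to(X,\mathbb X)$ in finite-dimensional distributions, that $\sum_j|r^n_j|\to0$ in probability, and that*
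$$\big(\mathbf E|X^n_{l,k}|^q\big)^{1/q}\lesssim(\tau^n_k-\tau^n_l)^\gamma,\qquad \big(\mathbf E|\mathbb X^n_{l,k}|^{q/2}\big)^{2/q}\lesssim(\tau^n_k-\tau^n_l)^{2\gamma}\tag{2.1}$$
*uniformly in $n,l,k$, where $\gamma\in(0,1/2]$ and*
$$\gamma\,\min(q,1+\beta)>1 .\tag{2.2}$$
*Then $(X^n,\mathbb X^n,Y^n)\Rightarrow(X,\mathbb X,Y)$ in the sup-norm topology.*

**Remark 2.1.** For $\gamma=1/2$, condition (2.2) says that $q>2$ and $\beta>1$. Case (C) covers every continuous semi-martingale and every $\gamma>\max(1/3,1/q)$, so it contains [12, Theorem 2.1]. The conditions imposed there, $|r^n_j|\lesssim\Delta_n^\lambda$ with $\lambda>1$ and $\sup_nJ_n\Delta_n<\infty$, imply our condition on the errors.

**Remark 2.2.** The moment bounds are used only for tightness. The proof shows that (2.1), (2.2) and the finite-dimensional convergence can be replaced by two conditions: $(X^n,\mathbb X^n)\Rightarrow(X,\mathbb X)$ in the sup-norm topology, and $v^n_p(0,J_n)$ is tight for some $p\in[2,1+\beta)$.

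Theorem 2.1 follows from a pathwise approximation theorem, which takes the place of the continuity of the solution map.

**Theorem 2.2.** *Suppose that Assumption H holds, that $2\le p<1+\beta$, and that $0<\kappa<\frac{1+\beta-p}{3+\beta-p}$. For almost every realization of $(X,\mathbb X,Y)$ and every $K<\infty$, there is $C<\infty$ with the following property. Take any partition and any values of $\xi^n_j,\Xi^n_j,r^n_j$ such that $v^n_p(0,J_n)\le K$ and*
$$\varepsilon:=\|X^n-X\|_\infty+\|\mathbb X^n-\mathbb X\|_\infty+\Delta_n+\sum_j|r^n_j|\le1 .$$
*Then $\|Y^n-Y\|_\infty\le C\varepsilon^\kappa$.*

The exceptional null set does not depend on the recursion. The increments may therefore be chosen with full knowledge of $X$.

The last result shows that the exponents in Theorem 2.1 cannot be improved.

**Theorem 2.3.** *Let $T=1$, $\gamma\in(0,1/2]$, $q>0$ and $\beta\in(1,2]$.*

1. *If (2.2) fails, there is a recursion satisfying all the other hypotheses of Theorem 2.1, with $X$ a standard Brownian motion, such that $Y^n(1)$ does not converge in law to $Y(1)$.*
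2. *If $\beta<2$, there is a recursion satisfying all the hypotheses except the alternatives (A)–(C), with (2.1) valid for $\gamma=1/2$ and every $q$, such that $Y^n(1)$ has no limit in law.*

## 3. Some applications

### 3.1. Fast–slow systems

Let $F:[0,1]\to[0,1]$ be the intermittent map given by $F(x)=x(1+2^\alpha x^\alpha)$ for $x\le1/2$ and $F(x)=2x-1$ otherwise, with $0<\alpha<1/2$. Let $\mu$ be its absolutely continuous invariant probability measure, and let $v$ be an $\mathbb R^d$-valued Hölder function of mean zero. On $([0,1],\mu)$ consider
$$Y^n_{j+1}=Y^n_j+n^{-1/2}V(Y^n_j)\,v\circ F^j+n^{-1}W(Y^n_j).$$
Put $E=\sum_{j\ge1}\int v\otimes(v\circ F^j)\,d\mu$ and $\Gamma=\int v\otimes v\,d\mu+E+E^{\mathsf T}$.

By [13] (see also [2, Section 2.3]), the noise converges with $X$ a Brownian motion of covariance $\Gamma$ and $\nu=E-\frac12\Gamma$. The same references give (2.1) with $\gamma=1/2$ and some $q>2$. If $\det\Gamma\ne0$, Theorem 2.1 therefore yields $Y^n\Rightarrow Y$, where
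$$dY=V(Y)\,dX+\big(\mathbb V(Y):E+W(Y)\big)dt,$$
for every $V\in C_b^{1+\varepsilon}$ and every bounded Lipschitz $W$.

### 3.2. Stratonovich equations

**Corollary 3.1.** *Let $B$ be a standard Brownian motion in $\mathbb R^d$ and let $V\in C^\beta_b$ with $\beta>1$. Then $dY=V(Y)\circ dB$, $Y(0)=\eta$, has a pathwise unique strong solution. If $B^n$ is the piecewise linear interpolation of $B$ with step $T/n$, then the solutions of $\dot y^n=V(y^n)\dot B^n$, $y^n(0)=\eta$, converge to $Y$ uniformly in probability.*

*Proof.* We are in case (A) with $\nu=0$. By Taylor's formula, the values of $y^n$ on the mesh satisfy (1.1), where $\xi^n_j$ are the increments of $B$, $\Xi^n_j=\frac12\xi^n_j\otimes\xi^n_j$ and $|r^n_j|\lesssim|\xi^n_j|^{1+\beta}$. Itô sums and quadratic variation sums converge uniformly in probability, so the quantity $\varepsilon$ of Theorem 2.2 tends to zero in probability.

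The Burkholder–Davis–Gundy (BDG) inequality gives (2.1) for $\gamma=1/2$ and all $q$. Hence $v^n_p(0,n)$ is tight for every $p>2$, by Lemma 4.2 below. Now apply Theorem 2.2, noting that $y^n$ moves by $O(\max_j|\xi^n_j|)$ between mesh points. ∎

### 3.3. Connection to Davie's results

For Brownian drivers, Davie [4, Section 4] proved path-by-path uniqueness for $V\in C^2$, and for Itô equations with $V\in C^{1+\varepsilon}$. Elliptic equations with irregular drift are treated by Davie [5] and by Hao and Lê [10]. Matsuda and Mayorcas [16] prove pathwise uniqueness for elliptic equations driven by fractional Brownian motion with $H\in(1/3,1/2]$, under the analogous condition $\beta>1/H-1$.

In cases (B) and (C), well-posedness of (1.2) is classical. Our contribution there is to turn the path-by-path method into a stability estimate for arbitrary recursions. Case (A) is the main novelty, and to our knowledge even the uniqueness statement of Corollary 3.1 is new.

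We do not treat limits with jumps, as in [9], or fast–slow systems that are not of product form, as in [2].

## 4. Properties of rough path recursions

In this section we drop the index $n$.

### 4.1. An a priori estimate

Define
$$\hat G_{l,k}(y)=V(y)X_{l,k}+\mathbb V(y):\mathbb X_{l,k}+W(y)(\tau_k-\tau_l),\qquad R_{l,k}=Y_k-Y_l-\hat G_{l,k}(Y_l)-\sum_{l\le j<k}r_j .$$
For $p\ge2$, the function
$$\omega_p(l,k)=v_p(l,k)+\Big(\tau_k-\tau_l+\sum_{l\le j<k}|r_j|\Big)^{p/2}$$
is superadditive. The next lemma is Davie's estimate [4, Section 3], with the drift and errors included.

**Lemma 4.1.** *Let $2\le p<1+\beta$ and $\omega_p(0,J)\le K$. Then*
$$|Y_k-\eta|\le C,\qquad |R_{l,k}|\le C\,\omega_p(l,k)^{(1+\beta)/p},$$
*where $C$ depends only on $V,W,\beta,p,K$.*

*Proof.* Write $\omega=\omega_p$ and $\theta=(1+\beta)/p>1$. For $l\le j\le k$, Chen's relation gives
$$\begin{aligned}R_{l,k}-R_{l,j}-R_{j,k}={}&\big(V(Y_j)-V(Y_l)-DV(Y_l)[V(Y_l)X_{l,j}]\big)X_{j,k}\\&+\big(\mathbb V(Y_j)-\mathbb V(Y_l)\big):\mathbb X_{j,k}+\big(W(Y_j)-W(Y_l)\big)(\tau_k-\tau_j).\end{aligned}$$
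Put $w=\omega(l,k)^{1/p}$, and suppose that $w\le1$ and $|R_{l,j}|\le w^2$. Then $|Y_j-Y_l|\lesssim w$ and $|Y_j-Y_l-V(Y_l)X_{l,j}|\lesssim w^2$. Hence
$$|R_{l,k}-R_{l,j}-R_{j,k}|\le C_0w^{1+\beta}=C_0\,\omega(l,k)^\theta,\tag{4.1}$$
with $C_0$ depending only on $V$ and $W$.

Let $C_1=2C_0/(1-2^{1-\theta})$, and choose $\omega_*\in(0,1]$ with $C_1\omega_*^{(\beta-1)/p}\le1$. We show by induction on $k-l$ that $|R_{l,k}|\le C_1\omega(l,k)^\theta$ whenever $\omega(l,k)\le\omega_*$.

For $k-l\le1$ we have $R_{l,k}=0$. Otherwise, let $j\in[l,k)$ be maximal with $\omega(l,j)\le\omega(l,k)/2$. Superadditivity gives $\omega(j+1,k)\le\omega(l,k)/2$. By the induction hypothesis and the choice of $\omega_*$, (4.1) applies to $(l,j,k)$. It also applies to $(j,j+1,k)$, because $R_{j,j+1}=0$. Thus
$$|R_{l,k}|\le|R_{l,j}|+|R_{j+1,k}|+2C_0\omega(l,k)^\theta\le(2^{1-\theta}C_1+2C_0)\,\omega(l,k)^\theta=C_1\omega(l,k)^\theta .$$

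For general $l<k$, split $[l,k]$ into as few blocks as possible, each of which is a single step or has $\omega\le\omega_*$. The union of two adjacent blocks has $\omega>\omega_*$, so there are at most $1+2K/\omega_*$ blocks. Across each block $Y$ moves by $O(1)$. Hence $Y_k-Y_l$ and $R_{l,k}$ are $O(1)$. This proves the first bound, and the second when $\omega(l,k)>\omega_*$. ∎

### 4.2. Discrete Kolmogorov criterion

Criteria of the following kind are derived from Besov embeddings in [9, 2]. We give a direct proof for arbitrary partitions, using bisection as in Móricz [17].

**Lemma 4.2.** *If (2.1) holds and $1/\gamma<p\le q$, then $\mathbf E\,v_p(l,k)\lesssim(\tau_k-\tau_l)^{p\gamma}$ uniformly in $n$.*

*Proof.* Let $M_{l,k}=\max_{l\le i\le k}|\mathbf X|_{l,i}$. Chen's relation shows that $|\mathbf X|_{l,k}\le|\mathbf X|_{l,j}+|\mathbf X|_{j,k}$ and that $|\mathbf X|_{i,j}\le2M_{l,k}$, for $l\le i\le j\le k$.

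Let $h=\tau_k-\tau_l>0$ and choose $j$ with $\tau_j\le\tau_l+h/2<\tau_{j+1}$. The intervals $[\tau_l,\tau_j]$ and $[\tau_{j+1},\tau_k]$ have length at most $h/2$, and
$$M_{l,k}\le\big(M_{l,j}^p+M_{j+1,k}^p\big)^{1/p}+|\mathbf X|_{l,j+1},\qquad v_p(l,k)\le v_p(l,j)+v_p(j+1,k)+(2M_{l,k})^p .$$
The second inequality holds because exactly one interval of any partition of $[l,k]$ contains the step from $j$ to $j+1$.

By (2.1), $\big\||\mathbf X|_{l,j+1}\big\|_p\le Ch^\gamma$. Induction on $k-l$ in the first inequality gives $\|M_{l,k}\|_p\le C'h^\gamma$, with $C'=C/(1-2^{1/p-\gamma})$. Induction in the second then gives $\mathbf E\,v_p(l,k)\le(2C')^p(1-2^{1-p\gamma})^{-1}h^{p\gamma}$. ∎

## 5. Properties of the limiting equation

Assumption H is in force throughout this section. Set $X(s,t)=X(t)-X(s)$ and $\mathbb X(s,t)=\mathbb X(t)-\mathbb X(s)-X(s)\otimes X(s,t)$. The Taylor expansion of (1.2) is
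$$G_{s,t}(y)=V(y)X(s,t)+\mathbb V(y):\mathbb X(s,t)+W(y)(t-s).$$

### 5.1. Local expansion

Write (1.2) as
$$dY=V(Y)\,dX+b(Y)\,dA .\tag{5.1}$$
In cases (A) and (B) we take $A(t)=t$ and $b=\mathbb V:(\frac12\Gamma+\nu)+W$. In case (C) we take $A(t)=(\frac12[X]_t+\nu t,\,t)$ and $b=(\mathbb V,W)$. In all cases $b\in C_b^{\beta-1}$ and
$$G_{s,t}(y)=V(y)X(s,t)+\mathbb V(y):\int_s^tX(s,r)\otimes dX(r)+b(y)\big(A(t)-A(s)\big).\tag{5.2}$$

Let $X=M+P$ be the decomposition into a local martingale and a process of finite variation. Call $(X,A)$ *normalized on $[0,L]$* if $\operatorname{tr}[M]$, $P$ and $A$ are Lipschitz there, with a deterministic constant. This holds in cases (A) and (B) with $L=T$. In case (C) we will arrange it by a time change. For a normalized pair and $m\ge2$, the BDG and Minkowski inequalities give
$$\Big\|\sup_{s\le u\le t}\Big|\int_s^uH\,dX\Big|\Big\|_m\lesssim\Big(\int_s^t\|H_r\|_m^2\,dr\Big)^{1/2},\qquad \Big\|\int_s^t|H|\,|dA|\Big\|_m\lesssim\int_s^t\|H_r\|_m\,dr .\tag{5.3}$$

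**Lemma 5.1.** *Let $(X,A)$ be normalized on $[0,L]$, let $Z$ solve (5.1) on $[s,t]\subset[0,L]$, and put $h=t-s$. For every $m\ge2$,*
$$\Big\|\sup_{s\le r\le t}|Z_r-Z_s|\Big\|_m\lesssim h^{1/2},\qquad\big\|Z_t-Z_s-G_{s,t}(Z_s)\big\|_m\lesssim h^{(1+\beta)/2}.$$
*This holds for any $V\in C_b^\beta$ and $b\in C_b^{\beta-1}$, with $G$ defined by (5.2). The constants depend on $V$ and $b$ only through their norms.*

*Proof.* The first bound follows from (5.3). A second use of (5.3) gives $\|Z_r-Z_s-V(Z_s)X(s,r)\|_m\lesssim h$. By Taylor's formula,
$$H_r=V(Z_r)-V(Z_s)-DV(Z_s)[V(Z_s)X(s,r)]$$
therefore satisfies $\|H_r\|_m\lesssim h^{\beta/2}$. Also $\|b(Z_r)-b(Z_s)\|_m\lesssim h^{(\beta-1)/2}$. Since
$$Z_t-Z_s-G_{s,t}(Z_s)=\int_s^tH\,dX+\int_s^t\big(b(Z_r)-b(Z_s)\big)\,dA(r),$$
the second bound follows from (5.3). ∎

### 5.2. The two-point motion

The next lemma is the key estimate. Its constant involves no derivative of the drift $Dg_a\,\sigma_a$.

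**Lemma 5.2.** *Let $\sigma_1,\dots,\sigma_d,g_1,\dots,g_d,U$ be smooth vector fields on $\mathbb R^e$ with bounded derivatives of all orders. Suppose that the fields and their first derivatives are bounded by $\Lambda$. Let $Z^x$ solve*
$$dZ=\sum_a\sigma_a(Z)\circ dB^a+\Big(\sum_aDg_a\,\sigma_a+U\Big)(Z)\,dt,\qquad Z_0=x,$$
*where $B$ is a standard Brownian motion. Then for every $m\ge2$, $t\le T$ and cube $Q$ of side $4$,*
$$\int_Q\int_Q\frac{\mathbf E|Z^x_t-Z^{x'}_t|^m}{|x-x'|^m}\,dx\,dx'\le C(m,\Lambda,T,d,e).$$

*Proof.* Write $z=(x,x')\in\mathbb R^{2e}$. Extend each vector field $F$ to $\mathbb R^{2e}$ as $(F(x),F(x'))$, keeping the same name. With $S_a=\sigma_a\cdot\nabla$, the pair $(Z^x,Z^{x'})$ has generator
$$\mathcal L=\tfrac12\sum_aS_a^2+\Big(\sum_aDg_a\,\sigma_a+U\Big)\cdot\nabla .$$
Let $z_0$ be the centre of $Q\times Q$. For $\epsilon>0$ put
$$\rho=(\epsilon^2+|x-x'|^2)^{1/2},\qquad\psi=m\log\rho+(1+|z-z_0|^2)^{1/2},\qquad d\pi=e^{-2\psi}dz .$$
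For a vector field $F$ on $\mathbb R^{2e}$, let $\operatorname{div}_\pi F=\operatorname{div}F-2F\cdot\nabla\psi$, so that
$$\int F\cdot\nabla f\,d\pi=-\int f\operatorname{div}_\pi F\,d\pi .\tag{5.4}$$

If $F$ and $F'$ are among $\sigma_a,g_a,U$, then $|F(x)-F(x')|\le\Lambda\rho$, and likewise for $F'$. It follows that
$$|F\cdot\nabla\log\rho|\le\Lambda,\qquad|D^2(\log\rho)(F,F')|\le3\Lambda^2 .$$
The second term of $\psi$ has bounded gradient and Hessian. Hence the functions
$$\operatorname{div}_\pi\sigma_a,\qquad\operatorname{div}_\pi g_a,\qquad\operatorname{div}_\pi U,\qquad c_a:=\operatorname{tr}(Dg_aD\sigma_a)+2D^2\psi(\sigma_a,g_a)$$
are bounded by a constant depending only on $m,\Lambda,e$, and in particular not on $\epsilon$.

The product rule gives
$$\operatorname{div}(Dg_a\sigma_a)=S_a\operatorname{div}g_a+\operatorname{tr}(Dg_aD\sigma_a),\qquad(Dg_a\sigma_a)\cdot\nabla\psi=S_a(g_a\cdot\nabla\psi)-D^2\psi(\sigma_a,g_a).$$
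Therefore
$$\operatorname{div}_\pi(Dg_a\,\sigma_a)=S_a(\operatorname{div}_\pi g_a)+c_a .\tag{5.5}$$
Thus second derivatives of $g_a$ enter only through $S_a$ applied to a bounded function.

Now let $u(t,z)=\mathbf E\,\rho(Z^x_t,Z^{x'}_t)^m$. Since the coefficients are smooth, $u$ solves $\partial_tu=\mathcal Lu$, and $u$ and its spatial derivatives grow at most polynomially, uniformly for $t\le T$. The density of $\pi$ decays exponentially, which justifies the integrations by parts below. By (5.4),
$$\int u\,S_a^2u\,d\pi=-\int(S_au)^2\,d\pi-\int u\,S_au\,\operatorname{div}_\pi\sigma_a\,d\pi .$$
By (5.4), (5.5) and (5.4) again,
$$\int(Dg_a\sigma_a)\cdot\nabla(u^2)\,d\pi=2\int u\,S_au\,\operatorname{div}_\pi g_a\,d\pi+\int u^2\big(\operatorname{div}_\pi\sigma_a\,\operatorname{div}_\pi g_a-c_a\big)\,d\pi .$$
Finally, $\int U\cdot\nabla(u^2)\,d\pi=-\int u^2\operatorname{div}_\pi U\,d\pi$. Adding these identities and using Young's inequality,
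$$\frac d{dt}\int u^2\,d\pi\le\sum_a\int\big(-(S_au)^2+C|u|\,|S_au|\big)\,d\pi+C\int u^2\,d\pi\le C'\int u^2\,d\pi .$$

At $t=0$ we have $u=\rho^m$, so $\int u^2d\pi=\int\exp\big(-2(1+|z|^2)^{1/2}\big)dz$ is a finite constant. By Gronwall's inequality, $\int_{Q\times Q}u(t,z)^2\rho^{-2m}\,dz\le C$ uniformly in $\epsilon$. Apply the Cauchy–Schwarz inequality, use $u\ge\mathbf E|Z^x_t-Z^{x'}_t|^m$, and let $\epsilon\downarrow0$. ∎

We do not yet know that (5.1) has a flow, so we work with regularized equations.

**Lemma 5.3.** *Let $(X,A)$ be normalized on $[0,L]$. There are Lipschitz coefficients $V^N,b^N$, $N\ge1$, bounded in $C_b^\beta$ and $C_b^{\beta-1}$ respectively, such that*
$$\|V^N-V\|_\infty\lesssim N^{-1},\qquad\|DV^N-DV\|_\infty+\|b^N-b\|_\infty\lesssim N^{1-\beta}.\tag{5.6}$$
*Moreover, let $\varphi^N_{s,t}(x)$ be the solution at time $t$ of $dZ=V^N(Z)\,dX+b^N(Z)\,dA$, $Z_s=x$. Then, for every $m\ge2$,*
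$$\int_Q\int_Q\frac{\mathbf E|\varphi^N_{s,t}(x)-\varphi^N_{s,t}(x')|^m}{|x-x'|^m}\,dx\,dx'\le C_m\tag{5.7}$$
*uniformly in $N$, in $0\le s\le t\le L$, and in cubes $Q$ of side $4$.*

*Proof.* In case (C), $V$ and $b$ are Lipschitz. We take $V^N=V$ and $b^N=b$, and (5.7) follows from (5.3) and Gronwall's inequality.

In the other cases we may assume $\beta<2$. Write $X=\Gamma^{1/2}B$, extending the probability space if necessary, and let $\sigma_a$ be the columns of $V\Gamma^{1/2}$. We claim that
$$\mathbb V:\nu+W=\sum_aDg_a\,\sigma_a+U\tag{5.8}$$
for some $g_a\in C_b^\beta$ and some bounded Lipschitz $U$.

In case (A), we have $\nu=\Gamma^{1/2}\tilde\nu$ for some matrix $\tilde\nu$. Take $g_a=\sum_b\tilde\nu^{ab}V_b$ and $U=W$.

In case (B), the operator $\mathcal A=\sum_a(\sigma_a\cdot\nabla)^2$ is uniformly elliptic with coefficients in $C_b^{\beta-1}$. By Schauder theory [14, Section 4.3], for each $f\in C_b^{\beta-1}$ the equation $\mathcal Au-u=f$ has a solution with $u$ and $Du$ bounded and $D^2u\in C_b^{\beta-1}$. Apply this componentwise with $f=\mathbb V:\nu$, and take $g_a=Du\,\sigma_a$ and $U=W-u$. This proves (5.8).

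Now mollify $V$, $g_a$ and $U$ at scale $1/N$. Let $\sigma^N_a$ be the columns of $V^N\Gamma^{1/2}$, and put
$$b^N=\sum_a\big(\tfrac12D\sigma_a^N+Dg_a^N\big)\sigma_a^N+U^N .$$
Since $\mathbb V:\Gamma=\sum_aD\sigma_a\,\sigma_a$, the uniform bounds and (5.6) follow from (5.8) and the usual estimates for mollifiers. Lemma 5.2 gives (5.7). ∎

### 5.3. Approximate orbits

**Proposition 5.1.** *Equation (1.2) has a pathwise unique strong solution $Y$. There are a finite random variable $L$ and, for each $N$, random times $0=t_0\le\dots\le t_N=T$ with $t_{i+1}-t_i\le L/N$, such that almost surely the following hold for every $\delta>0$ and all sufficiently large $N$.*

1. *If $t_i\le s\le t\le t_{i+1}$, then $|X(s,t)|+|\mathbb X(s,t)|^{1/2}+|Y(t)-Y(s)|\le N^{\delta-1/2}$.*
2. *Let $y_0=\eta,y_1,\dots,y_N$ be any points with $|y_i|\le N$ and*
$$\mathcal D(y):=\sum_{i<N}\big|y_{i+1}-y_i-G_{t_i,t_{i+1}}(y_i)\big|\le\tfrac12 .$$
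*Then $\max_k|y_k-Y(t_k)|\le N^\delta\big(\mathcal D(y)+N^{-(\beta-1)/2}\big)$.*

*Proof.* Suppose first that $(X,A)$ is normalized on a deterministic interval $[0,L]$, and let $t_i=iL/N$. Write $G_i=G_{t_i,t_{i+1}}$ and $\varphi_{i,k}=\varphi^N_{t_i,t_k}$. The coefficients $V^N,b^N$ are Lipschitz, so we may choose versions of these finitely many maps that are continuous and satisfy $\varphi_{i,k}=\varphi_{i+1,k}\circ\varphi_{i,i+1}$. Fix $0<\delta<(\beta-1)/10$. Below, "eventually" means almost surely for all large $N$.

*Step 1: the flow is almost Lipschitz.* Let $m>2e$. For continuous $f$ on a cube $Q$ of side $4$, the fractional Sobolev embedding states that
$$\sup_{x\ne x'\in Q}\frac{|f(x)-f(x')|^m}{|x-x'|^{m-2e}}\le C\int_Q\int_Q\frac{|f(x)-f(x')|^m}{|x-x'|^m}\,dx\,dx' .$$
This is [7, Theorem 8.2] with $s=1-e/m$, applied to $f$ minus its mean.

There are $O(N^e)$ such cubes with the property that every pair $x,x'$ with $|x|\le N$ and $|x-x'|\le1$ lies in one of them. Let $H_N$ be the largest $(1-2e/m)$-Hölder seminorm of any $\varphi_{i,k}$ on any of these cubes. By (5.7), $\mathbf EH_N^m\lesssim N^{e+2}$.

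Choose $m$ with $m\delta\ge4e+4$. By the Borel–Cantelli lemma, $H_N\le N^\delta$ eventually. Also $r^{1-2e/m}\le N^{\delta}(r+N^{-2})$ for all $r\ge0$. Hence, eventually,
$$|\varphi_{i,k}(x)-\varphi_{i,k}(x')|\le N^{2\delta}\big(|x-x'|+N^{-2}\big)\qquad\text{for }|x|\le N,\ |x-x'|\le1,\ i\le k.\tag{5.9}$$

*Step 2: one step of the flow.* Let $G_i^N$ be the expansion (5.2) formed with $V^N$ and $b^N$. By (5.3) and (5.6), $\|G_i^N(x)-G_i(x)\|_m\lesssim N^{-3/2}+N^{-\beta}$. Together with Lemma 5.1, this gives
$$\|\varphi_{i,i+1}(x)-x-G_i(x)\|_m\lesssim N^{-(1+\beta)/2}$$
for every $m\ge2$, uniformly in $x$ and $i$.

The lattice $N^{-3/(\beta-1)}\mathbb Z^e$ has polynomially many points in the ball of radius $N+1$. Taking $m$ large, we see that eventually the error is at most $N^{\delta-(1+\beta)/2}$ at all these points, for all $i$. The maps $G_i$ are $(\beta-1)$-Hölder, with an almost surely finite constant independent of $i$ and $N$. Using this and (5.9) to move to the nearest lattice point, we obtain eventually
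$$|\varphi_{i,i+1}(y)-y-G_i(y)|\le N^{2\delta-(1+\beta)/2}\qquad\text{for }|y|\le N,\ i<N.\tag{5.10}$$

*Step 3: telescoping.* Let $y$ be as in assertion 2. Then
$$y_k-\varphi_{0,k}(\eta)=\sum_{i<k}\Big(\varphi_{i+1,k}(y_{i+1})-\varphi_{i+1,k}\big(\varphi_{i,i+1}(y_i)\big)\Big).$$
By (5.10), $|y_{i+1}-\varphi_{i,i+1}(y_i)|\le1$ for large $N$, so (5.9) applies to every term. Eventually, and simultaneously for all such $y$,
$$\max_k|y_k-\varphi_{0,k}(\eta)|\le N^{2\delta}\big(\mathcal D(y)+N^{2\delta-(\beta-1)/2}+N^{-1}\big)\le2N^{4\delta}\big(\mathcal D(y)+N^{-(\beta-1)/2}\big).\tag{5.11}$$

*Step 4: the solution.* Let $Y$ be any solution of (5.1) started at $\eta$. By Lemma 5.1 and the Borel–Cantelli lemma, the sequence $(Y(t_i))_i$ eventually has $\mathcal D\le N^{\delta-(\beta-1)/2}$. It is eventually bounded by $N$, since $Y$ is continuous. So (5.11) gives
$$\max_k|Y(t_k)-\varphi_{0,k}(\eta)|\le4N^{5\delta-(\beta-1)/2}.\tag{5.12}$$
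The right side tends to zero, and $\varphi_{0,k}(\eta)$ does not depend on the choice of $Y$. Hence any two solutions agree.

In cases (A) and (B), the coefficients are bounded and continuous, so a weak solution exists. By the Yamada–Watanabe theorem there is a strong solution [11, Chapter IV]. In case (C), existence and uniqueness are classical, because the coefficients are Lipschitz.

Combining (5.11) and (5.12) proves assertion 2 with $6\delta$ in place of $\delta$. This suffices, since $\delta$ can run through a sequence tending to zero. For $s=t_i$, assertion 1 follows from (5.3), Lemma 5.1 and the Borel–Cantelli lemma. Chen's relation extends it to general $s$.

*Step 5: time change.* It remains to remove the normalization in case (C). Put
$$c(t)=t+\operatorname{tr}[M]_t+\int_0^t|dP|,\qquad\vartheta(u)=c^{-1}\big(u\wedge c(T)\big).$$
Then $\vartheta$ is a $1$-Lipschitz time change. The pair $(X\circ\vartheta,A\circ\vartheta)$ is normalized on $[0,L]$ for every integer $L$. Stochastic integrals, and hence (5.1) and (5.2), commute with this time change. Apply Steps 1–4 to the time-changed equation for each integer $L$. On the event $\{\lceil c(T)\rceil=L\}$, take $t_i=\vartheta(iL/N)$. ∎

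## 6. Convergence of rough path recursions

*Proof of Theorem 2.2.* Fix a realization for which Proposition 5.1 holds. Implied constants may depend on this realization and on $K$, but not on the recursion. Set
$$\lambda=\frac{1+\beta-p}2\in\Big(0,\frac{\beta-1}2\Big],\qquad N=\lfloor\varepsilon^{-1/(1+\lambda)}\rfloor,$$
so that $\varepsilon\le N^{-1-\lambda}$. The condition on $\kappa$ reads $\kappa<\lambda/(1+\lambda)$. Choose $\delta>0$ with $(\lambda-3\delta)/(1+\lambda)\ge\kappa$, and put $p'=1+\beta-\delta\in(p,1+\beta)$.

We have $\omega_{p'}(0,J_n)\le K^{p'/p}+(T+1)^{p'/2}$, so Lemma 4.1 applies with exponent $p'$. In particular, $Y^n$ is bounded by a constant. It is therefore enough to treat small $\varepsilon$, that is, large $N$.

Let $k_i=k(t_i)$ and $y_i=Y^n(t_i)=Y^n_{k_i}$. By Chen's relation,
$$|X^n_{k(s),k(t)}-X(s,t)|+|\mathbb X^n_{k(s),k(t)}-\mathbb X(s,t)|\lesssim\varepsilon\qquad\text{for all }s\le t.\tag{6.1}$$
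Every index in $[k_i,k_{i+1}]$ equals $k(s)$ for some $s\in[t_i,t_{i+1}]$. So (6.1) and Proposition 5.1(1) give
$$|\mathbf X^n|_{l,k}\lesssim N^{\delta-1/2}\qquad\text{for }k_i\le l\le k\le k_{i+1}.\tag{6.2}$$
It follows that $v^n_{p'}(k_i,k_{i+1})\lesssim N^{(\delta-1/2)(p'-p)}\,v^n_p(k_i,k_{i+1})$. Also $\tau^n_{k_{i+1}}-\tau^n_{k_i}+\sum_j|r^n_j|\lesssim N^{-1}$. Since $p'-p=2\lambda-\delta$, superadditivity of $v_p^n$ yields
$$\sum_{i<N}\omega_{p'}(k_i,k_{i+1})\lesssim N^{(\delta-1/2)(2\lambda-\delta)}+N^{1-p'/2}\lesssim N^{2\delta-\lambda}.\tag{6.3}$$

By (6.1), $\|\hat G_{k_i,k_{i+1}}-G_{t_i,t_{i+1}}\|_\infty\lesssim\varepsilon$. By Lemma 4.1, $|R_{l,k}|\lesssim\omega_{p'}(l,k)$. Hence
$$\mathcal D(y)\lesssim\sum_{i<N}|R_{k_i,k_{i+1}}|+\sum_j|r^n_j|+N\varepsilon\lesssim N^{2\delta-\lambda}.$$
For large $N$, Proposition 5.1(2) applies and gives $\max_i|y_i-Y(t_i)|\lesssim N^{3\delta-\lambda}$.

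Finally, let $t\in[t_i,t_{i+1}]$. Then $|Y(t)-Y(t_i)|\le N^{\delta-1/2}$. By (6.2), (6.3) and $\lambda\le1/2$,
$$|Y^n(t)-y_i|\le|\hat G_{k_i,k(t)}(y_i)|+|R_{k_i,k(t)}|+\varepsilon\lesssim N^{2\delta-\lambda}.$$
Thus $\|Y^n-Y\|_\infty\lesssim N^{3\delta-\lambda}\lesssim\varepsilon^\kappa$. ∎

*Proof of Theorem 2.1.* Existence and uniqueness are part of Proposition 5.1. By (2.2) we can choose $p$ with $1/\gamma<p<\min(q,1+\beta)$, and then $p>2$. By Lemma 4.2, $v^n_p(0,J_n)$ is tight, and hence so is $\|X^n\|_\infty$. With $s_i=iT/N$, the same lemma gives
$$\mathbf E\max_{i<N}v^n_p\big(k(s_i),k(s_{i+1})\big)\lesssim\sum_{i<N}\big(\tau^n_{k(s_{i+1})}-\tau^n_{k(s_i)}\big)^{p\gamma}\le T\,(T/N+\Delta_n)^{p\gamma-1}.$$
By Chen's relation, the largest oscillation of $(X^n,\mathbb X^n)$ over the intervals $[s_i,s_{i+1}]$ therefore tends to zero in probability, as $n\to\infty$ and then $N\to\infty$. So $(X^n,\mathbb X^n)$ is tight in the Skorokhod space, with continuous limit points. Convergence of the finite-dimensional distributions now gives $(X^n,\mathbb X^n)\Rightarrow(X,\mathbb X)$ in the sup-norm topology. From here on we use only the hypotheses of Remark 2.2.

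By Skorokhod's representation theorem, we may realize $(X^n,\mathbb X^n,\sum_j|r^n_j|)$ and $(X,\mathbb X,0)$ on one probability space, with almost sure uniform convergence. We attach the remaining data of each recursion using regular conditional distributions.

The copy of $X$ is a semi-martingale in its own filtration, and the copy of $\mathbb X$ has the form in Assumption H, because stochastic integrals of continuous processes are limits in probability of Riemann sums. Let $Y$ be the strong solution driven by this copy. The law of $(X,\mathbb X,Y)$ is unchanged.

By Theorem 2.2, for each $K$,
$$\mathbf 1_{\{v^n_p(0,J_n)\le K\}}\,\|Y^n-Y\|_\infty\to0\qquad\text{almost surely}.$$
Since $\sup_n\mathbf P(v^n_p(0,J_n)>K)\to0$ as $K\to\infty$, we conclude that $\|Y^n-Y\|_\infty\to0$ in probability. ∎

## 7. Counterexamples

For the first part of Theorem 2.3 we insert loops into a random walk. A completed loop leaves $(X^n,\mathbb X^n)$ unchanged but displaces $Y^n$. The vector field is made to resonate with the loops, in the spirit of the nonexistence examples of [4].

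*Proof of Theorem 2.3(1).* Take $d=1$, $e=2$, $\eta=0$, $W=0$, $r^n_j=0$ and $V(y)=(1,f(y^1))$. Then $\mathbb V(y)=(0,f'(y^1))$, and the first component of $Y^n$ is $X^n$.

A *loop of size $a$* consists of the two steps $(\xi,\Xi)=(a,0)$ and $(-a,a^2)$. Its total increment is $(0,0)$, and each of its steps has size $|\mathbf X|=a$. A loop started at $X^n=x$ adds
$$I_a(x)=a\big(f(x)-f(x+a)+af'(x+a)\big)$$
to the second component of $Y^n$.

In each construction below the partition of $[0,1]$ is uniform. The nonzero steps outside the loops form a diffusively rescaled simple random walk, with $\Xi=0$. For the walk alone, $\mathbb X_{l,k}=\frac12(X_{l,k}^2-\sum_{l\le j<k}\xi_j^2)$. Its moments are therefore controlled by Khintchine's inequality, and it converges to $X=B$ and $\mathbb X(t)=\frac12(B(t)^2-t)$. Thus $\nu=-\frac12$, and the second component of $Y(1)$ is $\int_0^1f(B)\,dB$, which has mean zero.

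The walk contributes to the second component of $Y^n(1)$ a centred variable of variance at most $\|f\|_\infty^2$. Let $\Theta_n$ be the total contribution of the loops. We will arrange that $\Theta_n$ is uniformly bounded and that $\lim_n\mathbf E\Theta_n>0$. By uniform integrability, $Y^n(1)$ then cannot converge in law to $Y(1)$.

*The case $\gamma(1+\beta)\le1$.* Let $a=a_n=2^{-n^2}$. Use $a^{-2}$ blocks, each consisting of one walk step $\pm a$ followed by $\lceil a^{1-\beta}\rceil$ loops of size $a$. Then $\Delta_n\asymp a^{1+\beta}$. An unfinished loop changes $(X^n,\mathbb X^n)$ by $O(a(1+|X^n|))$, so the limit of the noise is unaffected.

A mesh interval of length $h\ge\Delta_n$ contains at most $ha^{-2}+1$ walk steps and at most two halves of loops. Over this interval, for every $q$, the $L^q$ norm of $|\mathbf X^n|$ is bounded by a constant times
$$h^{1/2}+a\lesssim h^{1/(1+\beta)}\le h^\gamma .$$
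So (2.1) holds.

If $\beta<2$, take
$$f(x)=\sum_{k\ge1}a_k^\beta\sin(2\pi x/a_k).$$
This function lies in $C_b^\beta$, because $\sum_ka_k^{\beta-1}\min(1,h/a_k)\lesssim h^{\beta-1}$. Every loop starts at a point $x\in a\mathbb Z$. At such points, the terms with $k\ge n$ contribute
$$2\pi a^2\sum_{k\ge n}a_k^{\beta-1}=2\pi a^{1+\beta}(1+o(1))$$
to $I_a(x)$. By Taylor's formula, the terms with $k<n$ contribute $O\big(a^3\sum_{k<n}a_k^{\beta-2}\big)=o(a^{1+\beta})$. There are $(1+o(1))a^{-1-\beta}$ loops, so $\Theta_n\to2\pi$ uniformly.

If $\beta=2$, take $f=-\cos$. Then $I_a(x)=\frac12a^3\cos x+O(a^4)$, and each block has $a^{-1}$ loops. So $\Theta_n$ is bounded, and $\mathbf E\Theta_n\to\frac12\int_0^1\mathbf E\cos B(t)\,dt>0$.

*The case $\gamma q\le1$.* Use $n$ blocks of three steps. The first step of each block is a walk step $\pm n^{-1/2}$. In one block, chosen uniformly and independently of the walk, the other two steps form a loop of size $2\pi$. In all other blocks they are zero.

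A given mesh point lies in the middle of the loop with probability at most $1/n$. Hence the finite-dimensional limits are unaffected. Over a mesh interval of length $h\ge1/(3n)$,
$$\mathbf E|\mathbf X^n|^{1/\gamma}\lesssim h^{1/(2\gamma)}+n^{-1}\lesssim h .$$
So (2.1) holds with exponent $1/\gamma$, and hence with $q\le1/\gamma$. Take $f=\sin$. Then $I_{2\pi}(x)=4\pi^2\cos x$, so $\Theta_n$ is bounded and $\mathbf E\Theta_n\to4\pi^2\int_0^1\mathbf E\cos B(t)\,dt>0$. ∎

*Proof of Theorem 2.3(2).* Take $d=2$, $e=1$, $\eta=0$ and $W=0$. Let $\phi\ge0$ be a compactly supported $(\beta-1)$-Hölder function with $\phi(y)=y^{\beta-1}$ on $[0,1]$. Put $V_1=1$ and $V_2(y)=\int_0^y\phi$.

Let $\nu$ be the matrix whose only nonzero entry is $\nu^{12}=1$. Set $\tau^n_j=j/n$, $\xi^n_j=0$ and $\Xi^n_j=\nu/n$. The noise converges to $(0,\nu t)$, and it satisfies (2.1) with $\gamma=1/2$ for every $q$. Let $r^n_0=n^{-2}$ for odd $n$, and let all other errors vanish. The recursion is
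$$Y^n_{j+1}=Y^n_j+n^{-1}\phi(Y^n_j)+r^n_j .$$

For even $n$ it stays at zero. For odd $n$ it is nondecreasing, with $Y^n_1=n^{-2}$, and it spends at most $n2^{-k(2-\beta)}+1$ steps in $[2^{-k},2^{1-k})$ for each $k\ge1$. Choose $k_0$ with $\sum_{k>k_0}2^{-k(2-\beta)}\le\frac12$. Then the recursion reaches $2^{-k_0}$ within $n/2+O(\log n)$ steps. Hence $Y^n(1)\ge2^{-k_0}$ for all large odd $n$, and $Y^n(1)$ has no limit. ∎

## Acknowledgements

The proof of Lemma 5.2 combines several existing ideas. Exponentially weighted $L^2$ estimates go back to Davies [6], and the logarithm of the distance between two trajectories is central to Crippa and De Lellis [3]. Le Bris and Lions [15] use degenerate dissipation to handle irregular coefficients. A divergence identity of the type (5.5) is used by Fang, Luo and Thalmaier [8] to bound the density of the one-point motion.
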